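\documentclass[10pt,a4paper]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\Hf{\operatorname{Hf}}
\newcommand\perm{\operatorname{perm}}
\newcommand\GL{\mathbf{GL}}
\newcommand\Sp{\mathbf{Sp}}
\newcommand\Ot{\widetilde{\mathbf{O}}}
\newcommand\Oh{\widehat{\mathbf{O}}}
\newcommand\cD{\mathcal{D}}
\newcommand\cP{\mathcal{P}}
\newcommand\ii{\mathrm{i}}
\newcommand\ASM[2]{\#\mathcal{A}^{\mathrm{#1}}_{#2}}
\newcommand\A[1]{A_{\mathrm{#1}}}
\renewcommand\arraystretch{1.3}

\title{Symmetry Classes of Alternating Sign Matrices,\\
Classical Group Characters and Divided Differences}
\author{Claude}
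\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
S.~Okada evaluated Kuperberg's square ice partition functions at roots of
unity in terms of characters of classical groups, and thereby counted the
vertically and horizontally symmetric alternating sign matrices. We give a
shorter proof of all his formulae. In suitable coordinates, a U-turn
boundary only changes a linear numerator and the constant term of a
quadratic denominator. At the point of ordinary enumeration, numerator and
denominator are both divided differences. All the character formulae then
come from one Pfaffian identity, which we prove in a few lines by partial
fractions.
\end{abstract}

\section{Introduction}

A square matrix is an \emph{alternating sign matrix} (ASM) if each of its
rows and columns reads $1,-1,1,\dots,-1,1$ once the zeros are deleted. The
product formula for their number, predicted by W.~Mills, D.~Robbins and
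H.~Rumsey \cite{MRR}, was proved by D.~Zeilberger \cite{Z} and
G.~Kuperberg \cite{K1}. Similar formulae were conjectured \cite{R} for ASMs
with half-turn (HTS), quarter-turn (QTS), vertical (VS), or vertical and
horizontal (VHS) symmetry. Kuperberg \cite{K2} expressed the partition
functions of these classes by determinants and Pfaffians, and S.~Okada
\cite{O2} identified them with characters. This settled the VHS case.

Let $\mathcal{A}^{\circledast}_N$ be the set of matrices of order $N$ in the
class $\circledast$. Throughout the paper we put
$$
\lambda=(n-1,n-1,\dots,1,1,0,0),\qquad \mu=(n,n-1,n-1,\dots,1,1,0).
$$
Both have $2n$ parts, and a further $0$ is appended to $\mu$ for
$\Sp_{4n+2}$. We write $\Ot_N$ for the double cover of the orthogonal
group, and set
\begin{align*}
\mathsf a_n&=3^{-\binom n2}\dim\GL_{2n}(\lambda),&
\mathsf v_n&=3^{n-n^2}\dim\Sp_{4n}(\lambda),&
\mathsf w^+_n&=2^{-2n}3^{-n^2}\dim\Ot_{4n}(\mu+\tfrac12),\\
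\mathsf h_n&=3^{-\binom n2}\dim\GL_{2n}(\mu),&
\mathsf u_n&=3^{n-n^2}\dim\Ot_{4n+1}(\mu),&
\mathsf w^-_n&=3^{-n^2}\dim\Sp_{4n+2}(\mu).
\end{align*}

\begin{theorem}[{Okada \cite[Theorem 1.2]{O2}}]\label{thm:count1}
We have
\begin{gather*}
\ASM{}{n}=\mathsf a_n,\qquad \ASM{HTS}{2n}=\mathsf a_n\mathsf h_n,\qquad
\ASM{QTS}{4n}=\mathsf a_n^3\mathsf h_n,\\
\ASM{VS}{2n+1}=\mathsf v_n,\qquad \ASM{VHS}{4n+1}=\mathsf v_n\mathsf w_n^+,
\qquad \ASM{VHS}{4n+3}=\mathsf v_n\mathsf w_n^-.
\end{gather*}
\end{theorem}

There is a companion result for the off-diagonal, U-turn and perverse
variants defined in \cite{K2} and \cite[\S2]{O2}.

\begin{theorem}[{Okada \cite[Theorem 1.3]{O2}}]\label{thm:count2}
We have
\begin{gather*}
\ASM{OS}{2n}=\mathsf v_n,\qquad \ASM{VOS}{8n+1}=\mathsf v_n^3\mathsf w_n^+,
\qquad \ASM{VOS}{8n+3}=\mathsf v_n^3\mathsf w_n^-,\\
\ASM{U}{2n}=2^n\mathsf v_n,\qquad \ASM{UU}{4n}=\mathsf v_n\mathsf u_n,\qquad
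\ASM{VHP}{4n+2}=\mathsf v_n^2,\qquad \ASM{UOS}{8n}=\mathsf v_n^3\mathsf u_n.
\end{gather*}
\end{theorem}

These are specializations of Okada's main result, a list of forty
multivariate formulae for the $0$-, $1$-, $2$- and $3$-enumerations
(Theorems~\ref{thm:det} and \ref{thm:pf} below). We prove the whole list.

The proof in \cite{O2} draws on twelve determinant and Pfaffian identities,
and selects an identity and a substitution for each formula. The symplectic
and orthogonal cases use their own family of Vandermonde-type matrices.
The classes VHS of order $4n+3$ and VOS of order $8n+3$ need two identities
with an auxiliary variable and $3\times3$ determinants in the entries, whose
proofs occupy most of \cite[\S3]{O2}. M.~Ishikawa, Okada, H.~Tagawa and
J.~Zeng \cite{IOTZ} later derived six of the twelve identities from a more
general one with auxiliary variables, by two inductions, a homogenization
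and a passage to the variable $x+x^{-1}$. This unifies the identities, but
the partition functions must still be matched with them one at a time.
Y.~Stroganov and A.~Razumov \cite{S,RS1,RS2,RS3} reached several of the
$1$-enumeration formulae, class by class, through functional equations and
recursions.

Here we simplify the partition functions before applying any identity. In
the coordinates $s=x^2+x^{-2}$, $t=y^2+y^{-2}$, Kuperberg's four-term U-turn
kernel is, up to row and column factors, a \emph{linear} polynomial divided
by a quadratic one, whatever the parameters. For the two VHS classes it is
$$
\frac{s+t-1}{s^2+st+t^2-3}\qquad\text{and}\qquad\frac{s+t+2}{s^2+st+t^2-3}.
$$
Both have the form $(g(t)-g(s))/(T(t)-T(s))$ with $T=t^3-3t$. The kernel for
ordinary ASMs has the same form with $T=t^3$. So one identity
(Lemma~\ref{lem:pf}) serves all the classical groups. The second family of
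matrices and the identities with auxiliary variables are not needed.

The identities of Section~3 are known, and we prove all of them.
Lemma~\ref{lem:pf} is \cite[Theorem~4.7]{O1}, and the way its determinant
version is deduced is taken from \cite{IOTZ}. Lemma~\ref{lem:square}, used
only for $0$-enumerations, contains the identities of Borchardt \cite{B} and
of Ishikawa, Kawamuko and Okada \cite{IKO}. Comparison of poles is a standard
method for such identities. Coordinates in which an Izergin-type kernel
becomes the reciprocal of a symmetric polynomial also occur in work of
H.~Rosengren \cite{Ro} and P.~Zinn-Justin \cite{ZJ} on elliptic models.
Besides Weyl's character formula, we quote only Kuperberg's theorem. As in
\cite{O2}, it serves only to translate the evaluations into counts.

Section~2 states the formulae, Section~3 proves the identities, and
Section~4 applies them. The proof of Theorems~\ref{thm:count1} and
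\ref{thm:count2} uses only \S\S3.1, 4.1 and 4.2.

\section{Partition functions and characters}

Put $\sigma(u)=u-u^{-1}$ and $\Delta(u)=\prod_{i<j}(u_j-u_i)$. For a
parameter $a$, put
$$
\kappa=a^2+a^{-2},\qquad \rho=2-\kappa=-\sigma(a)^2,\qquad
\alpha(u)=\sigma(au)\sigma(a/u)=\kappa-u^2-u^{-2}.
$$
Let $\zeta_k=e^{2\pi\ii/k}$. The values $a=\zeta_4,\zeta_6,\zeta_8,\zeta_{12}$
give $\kappa=-2,-1,0,1$, and correspond to the $0$-, $1$-, $2$- and
$3$-enumerations.

The determinant partition functions depend on spectral parameters
$x_1,\dots,x_n,y_1,\dots,y_n$. They are built from the kernels
\begin{gather*}
M=\frac1{\alpha(x/y)},\qquad
M_{\rm HT}=\frac1{\sigma(ax/y)}+\frac1{\sigma(ay/x)},\qquad
M_{\rm U}=\frac1{\alpha(x/y)}-\frac1{\alpha(xy)},\\
M_{b,c}=\frac{\sigma(cx)\sigma(b/y)}{\sigma(ax/y)}
+\frac{\sigma(c/x)\sigma(by)}{\sigma(ay/x)}
-\frac{\sigma(cx)\sigma(by)}{\sigma(axy)}
-\frac{\sigma(c/x)\sigma(b/y)}{\sigma(a/xy)}
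\end{gather*}
and the factors
$$
F=\frac{\prod_{i,j}\alpha(x_i/y_j)}{\prod_{i<j}\sigma(x_j/x_i)\sigma(y_i/y_j)},
\qquad
F_{\rm V}=F\cdot\frac{\prod_{i,j}\alpha(x_iy_j)}
{\prod_{i\le j}\sigma(1/x_ix_j)\sigma(y_iy_j)}.
$$
Writing $\det K$ for $\det(K(x_i,y_j))_{1\le i,j\le n}$, we define
\begin{gather*}
A=\sigma(a)^{n-n^2}F\det M,\qquad \A{HT}=\sigma(a)^{-n^2}F\det M_{\rm HT},\\
\A{V}=\sigma(a)^{2n-2n^2}F_{\rm V}\det M_{\rm U},\qquad
A_{b,c}=\sigma(a)^{-n-2n^2}F_{\rm V}\det M_{b,c},\\
\A{VH}^+=A_{a,a},\qquad \A{VH}^-=A_{1/a,1/a},\qquad
\A{UU}=\rho^nA_{\ii,\ii},\qquad \A{VHP}=(-1)^nA_{a,1/a}.
\end{gather*}

The Pfaffian partition functions depend on $x_1,\dots,x_{2n}$. With
$$
F_{\rm QT}=\prod_{i<j}\frac{\alpha(x_j/x_i)}{\sigma(x_j/x_i)},\qquad
F_{\rm O}=\prod_{i<j}\frac{\alpha(x_ix_j)}{\sigma(x_j/x_i)},\qquad
F_{\rm UO}=F_{\rm QT}\cdot
\frac{\prod_{i<j}\alpha(x_ix_j)}{\prod_{i\le j}\sigma(x_ix_j)},
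$$
they are
\begin{align*}
\A{QT}^{(k)}&=\sigma(a)^{2n-2n^2}F_{\rm QT}
 \Pf\bigl(\sigma(x_j^k/x_i^k)/\alpha(x_j/x_i)\bigr)\qquad(k=1,2),\\
\A{O}&=\sigma(a)^{2n-2n^2}F_{\rm O}
 \Pf\bigl(\sigma(x_j/x_i)/\alpha(x_ix_j)\bigr),\\
\A{OO}&=\sigma(a)^{n-2n^2}F_{\rm O}
 \Pf\bigl(\sigma(x_j/x_i)M_{\rm HT}(x_i,1/x_j)\bigr),\\
\A{UO}^{(1)}&=\sigma(a)^{4n-4n^2}F_{\rm UO}
 \Pf\bigl(-\sigma(x_j/x_i)\sigma(x_ix_j)M_{\rm U}(x_i,x_j)\bigr),\\
A_c&=\sigma(a)^{n-4n^2}F_{\rm UO}
 \Pf\bigl(-\sigma(x_j/x_i)\sigma(x_ix_j)M_{c,c}(x_i,x_j)\bigr),
\end{align*}
together with $\A{VO}^+=A_a$, $\A{VO}^-=A_{1/a}$ and
$\A{UO}^{(2)}=\rho^nA_{\ii}$. These are the functions of \cite[\S2]{O2} in
shorter notation. The factor $\rho^n$ is written there as
$(\sigma(a^2)/\sigma(\ii/a))^{2n}$.

\begin{theorem}[{Kuperberg \cite{K2}, normalized as in
\cite[Theorem 2.2]{O2}}]\label{thm:K}
At $a=\zeta_6$, with all spectral parameters equal to $1$, we have
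\begin{gather*}
\ASM{}{n}=A,\quad \ASM{HTS}{2n}=A\A{HT},\quad
\ASM{QTS}{4n}=\A{QT}^{(1)}\A{QT}^{(2)},\quad \ASM{VS}{2n+1}=\A{V},\\
\ASM{VHS}{4n+2\mp1}=\A{V}\A{VH}^\pm,\quad \ASM{U}{2n}=2^n\A{V},\quad
\ASM{UU}{4n}=\A{V}\A{UU},\quad \ASM{VHP}{4n+2}=\A{V}\A{VHP},\\
\ASM{OS}{2n}=\A{O},\quad \ASM{UOS}{8n}=\A{UO}^{(1)}\A{UO}^{(2)},\quad
\ASM{VOS}{8n+2\mp1}=\A{UO}^{(1)}\A{VO}^\pm.
\end{gather*}
\end{theorem}

The VOS case was pointed out by Okada. It is Kuperberg's UOS formula at
$c=a^{\pm1}$, where one of the two U-turn weights $\sigma(ca)$, $\sigma(c/a)$
vanishes, just as the VHS case comes from the UU formula.

We turn to characters. Let $t=\tau(x)$ be one of the coordinates $x^2$ and
$x^2+x^{-2}$. For functions $f_1,\dots,f_N$ of $x$, put
$$
[f_1,\dots,f_N]=\det(f_k(x_i))_{1\le i,k\le N}\big/
\Delta(\tau(x_1),\dots,\tau(x_N)).
$$
Weyl's formula says that, for a partition $\theta=(\theta_1,\dots,\theta_N)$,
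the bracket $[e_{\theta_N},e_{\theta_{N-1}+1},\dots,e_{\theta_1+N-1}]$ is the
following character, evaluated at $x^2=(x_1^2,\dots,x_N^2)$.
$$
\begin{array}{c|l|l}
t&\text{family}&\text{value of the bracket}\\\hline
x^2&e_l^{\rm gl}=x^{2l}&\GL_N(\theta)\\
x^2+x^{-2}&e^{\rm sp}_l=\sigma(x^{2l+2})/\sigma(x^2)&\Sp_{2N}(\theta)\\
x^2+x^{-2}&e^-_l=(x^{2l+1}-x^{-2l-1})/(x-x^{-1})&\Ot_{2N+1}(\theta)\\
x^2+x^{-2}&e^+_l=(x^{2l+1}+x^{-2l-1})/(x+x^{-1})&
\Oh_{2N}(\theta):=\Ot_{2N}(\theta+\frac12)\big/\prod_i(x_i+x_i^{-1})
\end{array}
$$
The third line also holds for half-integral $\theta$. For an integer $l\ge0$,
each $e_l$ is a monic polynomial of degree $l$ in $t$. In particular
$e_1^{\rm sp}=t$, $e_1^\pm=t\mp1$ and $e_2^\pm=t^2\mp t-1$.

The tables below assign to each partition function a type A, A$'$ or C. We
take $\tau(x)=x^2$ in types A and A$'$, and $\tau(x)=x^2+x^{-2}$ in type C.
We put $\ell(s,t)=s+t$ in types A and C, and $\ell(s,t)=1+st$ in type A$'$.
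For determinants we put $s_i=\tau(x_i)$, $t_j=\tau(y_j)$ and
$$
\Pi=\prod_{i,j}(s_i+t_j),\qquad
H=\perm\Bigl(\frac1{s_i+t_j}\Bigr),\qquad
\Pi'=\prod_{i<j}(s_i+s_j)(t_i+t_j).
$$
For Pfaffians we put $t_i=\tau(x_i)$ and
$$
\Pi=\prod_{i<j}\ell(t_i,t_j),\qquad H=\Hf\Bigl(\frac1{\ell(t_i,t_j)}\Bigr).
$$
Here the permanent and the Hafnian are the determinant and the Pfaffian
without signs. In both cases $m$ is the product of the $2n$ spectral
parameters, and $z$ is the list of their squares. Characters are evaluated at
$z$ unless stated otherwise. We also need the following weights with $n$
parts:
\begin{align*}
\xi&=(n,n-2,n-2,n-4,n-4,\dots),& \eta&=(n-1,n-1,n-3,n-3,\dots),\\
\delta(r,r-1)&=(r,r-1,r-1,r-2,r-2,\dots),& \delta(r,r)&=(r,r,r-1,r-1,\dots).
\end{align*}

\begin{theorem}[{Okada \cite[Theorem 2.4]{O2}}]\label{thm:det}
Each determinant partition function equals the factor $\nu$ times the entry
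in the table. In the entries marked $*$ we set $y_i=x_i$, and characters in
$n$ variables are evaluated at $x^2$.
$$
\begin{array}{c|c|c|c|c|c}
&\text{type}&\nu&a=\zeta_4&a=\zeta_6&a=\zeta_8\\\hline
A&\rm A&\rho^{-\binom n2}m^{1-n}&\Pi H&\GL_{2n}(\lambda)&\Pi'\\
\A{HT}&\rm A&\rho^{-\binom n2}m^{-n}&\Pi&\GL_{2n}(\mu)&
 2^n\GL_n(\xi)\GL_n(\eta)\ {}^*\\
\A{V}&\rm C&\rho^{n-n^2}&\Pi H&\Sp_{4n}(\lambda)&\Pi'\\
\A{VH}^+&\rm C&\rho^{-n^2}&\Pi&\Oh_{4n}(\mu)&
 2^n\Oh_{2n}(\xi)\Oh_{2n}(\eta)\ {}^*\\
\A{VH}^-&\rm C&\rho^{-n^2}&\Pi&\Sp_{4n+2}(\mu;z,1)&
 2^n\Ot_{2n+1}(\xi)\Ot_{2n+1}(\eta)\ {}^*\\
\A{UU}&\rm C&\rho^{n-n^2}&\Pi&\Ot_{4n+1}(\mu)&
 2^n\Ot_{2n+1}(\xi)\Ot_{2n+1}(\eta)\ {}^*\\
\A{VHP}&\rm C&\rho^{-n^2}&\Pi&\Sp_{4n}(\lambda)\prod_j(t_j+1)&
 2^n\GL_{2n}(2\lambda;x^2,x^{-2})\ {}^*
\end{array}
$$
At $a=\zeta_{12}$ and $y_i=x_i$, with $p=\lfloor n/2\rfloor$ and
$q=\lfloor(n-1)/2\rfloor$, we have
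\begin{align*}
A&=m^{1-n}\,\GL_n(\delta(p,p-1);x^4)\,\GL_n(\delta(q,q);x^4),\\
\A{V}&=\Ot_{2n+1}\bigl(\delta(\tfrac n2,\tfrac n2-1);x^4\bigr)\,
\Ot_{2n+1}\bigl(\delta(\tfrac{n-1}2,\tfrac{n-1}2);x^4\bigr)
\Big/\prod_i(x_i^2+x_i^{-2}).
\end{align*}
\end{theorem}

\begin{theorem}[{Okada \cite[Theorem 2.5]{O2}}]\label{thm:pf}
Each Pfaffian partition function equals $\nu$ times the entry in the table,
wherever an entry is given.
$$
\begin{array}{c|c|c|c|c|c}
&\text{type}&\nu&a=\zeta_4&a=\zeta_6&a=\zeta_8\\\hline
\A{QT}^{(1)}&\rm A&\rho^{n-n^2}m^{2-2n}&\Pi H&\GL_{2n}(\lambda)^2&
 \GL_{2n}(2\lambda)\\
\A{QT}^{(2)}&\rm A&\rho^{n-n^2}m^{1-2n}&\Pi&\GL_{2n}(\lambda)\GL_{2n}(\mu)&\Pi\\
\A{O}&\rm A'&\rho^{n-n^2}m^{2-2n}&\Pi H&m^{2n-2}\,\Sp_{4n}(\lambda)&\\
\A{OO}&\rm A'&\rho^{n-n^2}m^{1-2n}&\Pi&&\\
\A{UO}^{(1)}&\rm C&\rho^{2n-2n^2}&\Pi H&\Sp_{4n}(\lambda)^2&\\
\A{UO}^{(2)}&\rm C&\rho^{2n-2n^2}&\Pi&\Sp_{4n}(\lambda)\Ot_{4n+1}(\mu)&\\
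\A{VO}^+&\rm C&\rho^{n-2n^2}&\Pi&\Sp_{4n}(\lambda)\Oh_{4n}(\mu)&\\
\A{VO}^-&\rm C&\rho^{n-2n^2}&\Pi&\Sp_{4n}(\lambda)\Sp_{4n+2}(\mu;z,1)&
\end{array}
$$
\end{theorem}

Theorems~\ref{thm:count1} and \ref{thm:count2} follow from
Theorem~\ref{thm:K} and the columns $a=\zeta_6$, where $\rho=3$, by setting
all spectral parameters equal to $1$.

\begin{remark}
We have corrected some misprints of the August 2004 version of \cite{O2}. In
the definitions, $\sigma(1/x_iy_j)$, $\sigma(ax_j/x_j)$ and
$\sigma(ax_i/x_i)$ stand for $\sigma(a/x_iy_j)$, $\sigma(ax_j/x_i)$ and
$\sigma(ax_i/x_j)$. The monomials in the Pfaffian formulae involve all $2n$
variables. Three more misprints show up already at $n=1$: the formula for
$\A{HT}$ at $\zeta_8$ needs the factor $m^{-n}$ and the arguments $x^2$; the
group for $\A{VH}^-$ at $\zeta_8$ is $\Ot_{2n+1}$, not $\Ot_{2n}$; and the
entries of the Hafnian for $\A{O}$ are not squared.
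\end{remark}

\section{A Pfaffian identity and its consequences}

\subsection{Divided differences}

For $X=(X_1,\dots,X_{2n})$ and $u=(u_1,\dots,u_{2n})$, let $V(X;u)$ be the
determinant with $i$th row
$$
(1,\ u_i,\ X_i,\ u_iX_i,\ \dots,\ X_i^{n-1},\ u_iX_i^{n-1}).
$$

\begin{lemma}\label{lem:pf}
We have
\begin{align}
\Pf\left(\frac{(u_j-u_i)(v_j-v_i)}{X_j-X_i}\right)_{1\le i,j\le 2n}
&=\frac{V(X;u)\,V(X;v)}{\Delta(X)},\label{eq:pf}\\
\det\left(\frac{u_{n+j}-u_i}{X_{n+j}-X_i}\right)_{1\le i,j\le n}
&=\frac{V(X;u)}{\prod_{i,j}(X_{n+j}-X_i)}.\label{eq:det}
\end{align}
\end{lemma}

\begin{proof}
Let $R$ be the right side of \eqref{eq:pf}. In the variable $X_1$, its
numerator has degree at most $2n-2$, and its denominator has the $2n-1$
simple zeros $X_2,\dots,X_{2n}$. We compute its partial fraction expansion.

Put $X_1=X_j$ in $V(X;u)$. Working from right to left, subtract $X_1$ times
column $k$ from column $k+2$. Rows $1$ and $j$ become $(1,u_1,0,\dots,0)$ and
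$(1,u_j,0,\dots,0)$. Hence, at $X_1=X_j$,
$$
V(X;u)=(-1)^j(u_j-u_1)\,C\,V(X;u)^{1j},\qquad
\frac{\Delta(X)}{X_j-X_1}=(-1)^j\,C^2\,\Delta(X)^{1j},
$$
where $C=\prod_{k\ne1,j}(X_k-X_j)$ and the superscript means that the indices
$1,j$ are omitted. Therefore
$$
R=\sum_{j=2}^{2n}(-1)^j\,\frac{(u_j-u_1)(v_j-v_1)}{X_j-X_1}\,R^{1j}.
$$
This is the expansion of the Pfaffian along its first row, and $R=1$ for
$n=0$. So \eqref{eq:pf} holds.

Now take $v=(0,\dots,0,1,\dots,1)$ with $n$ zeros. The Pfaffian becomes
$(-1)^{\binom n2}$ times the determinant in \eqref{eq:det}, while
$V(X;v)=(-1)^{\binom n2}\Delta(X_1,\dots,X_n)\Delta(X_{n+1},\dots,X_{2n})$.
This gives \eqref{eq:det}.
\end{proof}

Given polynomials $Q(s,t)$ and $B(s,t)$, we define
$$
\cD(B)=\frac{\prod_{i,j=1}^nQ(s_i,t_j)}{\Delta(s)\Delta(t)}
\det\left(\frac{B(s_i,t_j)}{Q(s_i,t_j)}\right),\qquad
\cP(B)=\frac{\prod_{i<j\le2n}Q(t_i,t_j)}{\Delta(t)}
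\Pf\left((t_j-t_i)\frac{B(t_i,t_j)}{Q(t_i,t_j)}\right).
$$
For $\cP$ we assume that $Q$ and $B$ are symmetric. In both definitions an
alternating polynomial is divided by Vandermonde products. So both are
polynomials, symmetric in each set of variables. We write
$\partial f(s,t)=(f(t)-f(s))/(t-s)$.

\begin{corollary}\label{cor:dd}
Let $T$ and $g$ be polynomials in $t$, with $T$ not constant, and put
$\chi(g)=[1,g,T,gT,\dots,T^{n-1},gT^{n-1}]$. If $Q=\partial T$, then
$$
\cD(\partial g)=\chi(g),\qquad \cP(\partial g)=\chi(t)\,\chi(g).
$$
The brackets are taken in the $2n$ variables of the left side.
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:pf}, let $X$, $u$, $v$ be the values of $T$, $g$, $t$ at
these variables. Then use
$\Delta(s,t)=\Delta(s)\Delta(t)\prod_{i,j}(t_j-s_i)$ for $\cD$, and
$\prod_{i<j}Q(t_i,t_j)=\Delta(X)/\Delta(t)$ for $\cP$.
\end{proof}

The next lemma recognizes such brackets as characters. Let $T_d$ be the monic
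polynomial in $t$ equal to $x^{2d}$ if $t=x^2$, and to $x^{2d}+x^{-2d}$ if
$t=x^2+x^{-2}$. In the second case $T_2=t^2-2$ and $T_3=t^3-3t$.

\begin{lemma}\label{lem:char}
Let $(e_l)$ be one of the four families and let $0<h<d$. Assume $h=d-2$ for
$e^{\rm sp}$, and $h=d-1$ for $e^\pm$. Put $T=T_d$ and $g=e_h$. In the bracket
of an initial segment of any of the sequences
$$
(1,gT,T^2,gT^3,\dots),\qquad(g,T,gT^2,T^3,\dots),\qquad(1,g,T,gT,T^2,\dots),
$$
the entries may be replaced by the $e_l$ of the same degrees.
\end{lemma}

\begin{proof}
For $e^{\rm gl}$ nothing changes. In the other cases
$Te_l=e_{l+d}+e_{l-d}$ and $e_{h-d-l}=\pm e_l$ for all integers $l$, and
$e^{\rm sp}_{-1}=0$. The sets $I=\{0,h+d\}+2d\mathbb Z$ and
$J=\{h,d\}+2d\mathbb Z$ are exchanged by $l\mapsto l\pm d$ and preserved by
$l\mapsto h-d-l$. So the first sequence lies in the span of the $e_l$ with
$0\le l\in I$. Its terms are monic and have exactly these degrees, so the
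transition matrix is unitriangular. The same holds for the second sequence
and $J$, and the third sequence is the union of the first two.
\end{proof}

\subsection{Complements for the weighted enumerations}

For $T=t^2$ and $g=t$ we have $\chi(g)=1$, and Corollary~\ref{cor:dd} gives the
identities of Cauchy and Schur:
\begin{equation}\label{eq:CS}
\det\Bigl(\frac1{s_i+t_j}\Bigr)=\frac{\Delta(s)\Delta(t)}{\prod_{i,j}(s_i+t_j)},
\qquad
\Pf\Bigl(\frac{t_j-t_i}{t_j+t_i}\Bigr)=\prod_{i<j}\frac{t_j-t_i}{t_j+t_i}.
\end{equation}

Next let $X$ and $u$ have length $n$, and let $E$ and $O$ be the $n\times n$
matrices with $i$th rows $(1,u_iX_i,X_i^2,u_iX_i^3,\dots)$ and
$(u_i,X_i,u_iX_i^2,X_i^3,\dots)$. A column permutation of sign
$(-1)^{\lfloor n/2\rfloor+\binom n2}=1$ turns $V(-X,X;-u,u)$ into
$\det\left(\begin{smallmatrix}E&-O\\E&O\end{smallmatrix}\right)$. So
\eqref{eq:det} gives
\begin{equation}\label{eq:diag}
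\prod_{i,j}(X_i+X_j)\cdot\det\Bigl(\frac{u_i+u_j}{X_i+X_j}\Bigr)
=2^n\det E\,\det O.
\end{equation}

\begin{lemma}\label{lem:square}
Let $Q=\ell^2$, where $\ell=s+t$ or, for $\cP$ only, $\ell=1+st$. With $\Pi$ and
$H$ as in Section~2, we have $\cD(\ell)=\Pi$, $\cD(1)=\Pi H$, $\cP(\ell)=\Pi$
and $\cP(1)=\Pi H$.
\end{lemma}

\begin{proof}
Let $\ell=s+t$. The values of $\cD(\ell)$ and $\cP(\ell)$ are given by
\eqref{eq:CS}. The function
$$
G=\frac{\cD(1)}{\Pi}=\frac{\prod_{i,j}(s_i+t_j)}{\Delta(s)\Delta(t)}
\det\Bigl(\frac1{(s_i+t_j)^2}\Bigr)
$$
of $s_1$ vanishes at infinity. Since $\cD(1)$ is a polynomial, its only
possible poles are simple ones at the $-t_j$. At $s_1=-t_1$ only the terms
containing the $(1,1)$ entry contribute to the residue, and
$(s_1+t_k)(s_k+t_1)=(t_k-t_1)(s_k-s_1)$. So the residue is $G$ with $s_1,t_1$
omitted. By symmetry $G=\sum_jG^{1j}/(s_1+t_j)$, which is the row expansion of
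the permanent.

In the same way $G=\cP(1)/\Pi$ vanishes at $t_1=\infty$ and has at most simple
poles at $t_1=-t_j$. At $t_1=-t_2$ we have
$(t_1+t_k)(t_2+t_k)=(t_k-t_1)(t_k-t_2)$, so the residue is $G^{12}$. Hence
$G=\sum_{j>1}G^{1j}/(t_1+t_j)$, the row expansion of the Hafnian.

Put $\ell_{ij}=\ell(t_i,t_j)$ and $w_{ij}=(t_j-t_i)/\ell_{ij}$. The claims on
$\cP$ read $\Pf(w_{ij})=\prod_{i<j}w_{ij}$ and
$\Pf(w_{ij}/\ell_{ij})=H\prod_{i<j}w_{ij}$. For $\ell=1+st$, the substitution
$t_k=\ii(u_k-1)/(u_k+1)$ gives
$$
w_{ij}=\ii\,\frac{u_j-u_i}{u_j+u_i},\qquad
\ell_{ij}=\frac{2(u_i+u_j)}{(u_i+1)(u_j+1)}.
$$
As $\ii^{n(2n-1)}=\ii^n$, this reduces both claims to the case $\ell=s+t$.
\end{proof}

\section{Proof}

\subsection{A normal form}

The following computation is done once, for arbitrary $a$.

\begin{proposition}\label{prop:nf}
In types A, C and A$'$ respectively, let
$$
Q=s^2-\kappa st+t^2,\qquad Q=s^2-\kappa st+t^2+\kappa^2-4,\qquad
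Q=1-\kappa st+s^2t^2.
$$
Then each partition function equals $\nu\,\cD(B)$ or $\nu\,\cP(B)$, with $B$ as
follows.
$$
\begin{array}{l|l|l}
B&\nu\,\cD(B)&\nu\,\cP(B)\\\hline
1&A,\ \A{V}&\A{QT}^{(1)},\ \A{O},\ \A{UO}^{(1)}\\
\ell&\A{HT}&\A{QT}^{(2)},\ \A{OO}\\
s+t-(\kappa+2)&\A{VH}^+&\A{VO}^+\\
s+t+(\kappa+2)&\A{UU}&\A{UO}^{(2)}\\
s+t+(\kappa+2)(1-\kappa)&\A{VH}^-&\A{VO}^-\\
s+t+(\kappa+2)(1-s)&\A{VHP}&
\end{array}
$$
\end{proposition}

\begin{proof}
Write $s=\tau(x)$ and $t=\tau(y)$. Let $\Phi$ be the factor in front of the
determinant in $\cD$, or of the Pfaffian in $\cP$.

In type A we have
$$
M=-\frac{(xy)^2}{Q},\qquad M_{\rm HT}=-\sigma(a)\,xy\,\frac{\ell}{Q},\qquad
\sigma(y^k/x^k)=\frac{t^k-s^k}{(xy)^k}.
$$
In type A$'$ the first two expressions are the values of $1/\alpha(xy)$ and
$M_{\rm HT}(x,1/y)$. Hence $F=(-1)^{n+\binom n2}m^{-n-1}\Phi$, while
$F_{\rm QT}$ and $F_{\rm O}$ equal $(-1)^nm^{1-2n}\Phi$. The factors that come
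out of the determinants and Pfaffians are $(-1)^nm^2$ for $A$,
$(-\sigma(a))^nm$ for $\A{HT}$, $(-1)^nm$ for $\A{QT}^{(1)}$ and $\A{O}$,
$(-1)^n$ for $\A{QT}^{(2)}$, and $(-\sigma(a))^n$ for $\A{OO}$. With
$\sigma(a)^2=-\rho$, they give the stated $\nu$.

In type C put $r=(xy)^2+(xy)^{-2}$ and $r'=(x/y)^2+(y/x)^2$. Then $r+r'=st$,
$rr'=s^2+t^2-4$ and $r-r'=\sigma(x^2)\sigma(y^2)$. So
$$
\alpha(xy)\alpha(x/y)=(\kappa-r)(\kappa-r')=Q,\qquad
M_{\rm U}=-\frac{\sigma(x^2)\sigma(y^2)}{Q},\qquad
\sigma(y/x)\sigma(xy)=t-s.
$$
Hence $F_{\rm V}=\Phi/\prod_i(-\sigma(x_i^2)\sigma(y_i^2))$ and
$F_{\rm UO}=\Phi/\prod_i\sigma(x_i^2)$. This settles $\A{V}$ and
$\A{UO}^{(1)}$.

For the remaining functions, add the terms of $M_{b,c}$ in pairs:
$$
M_{b,c}=\frac{N(x,1/y)}{\alpha(x/y)}-\frac{N(x,y)}{\alpha(xy)},\qquad
N(x,y)=\sigma(cx)\sigma(by)\sigma(a/xy)+\sigma(c/x)\sigma(b/y)\sigma(axy).
$$
From
$\sigma(u)\sigma(v)\sigma(w)=\sigma(uvw)-\sigma(uv/w)-\sigma(uw/v)-\sigma(vw/u)$
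and $\sigma(uv)+\sigma(u/v)=\sigma(u)(v+v^{-1})$ we get
$$
N(x,y)=2\sigma(abc)-\sigma(bc/a)\,r-\sigma(ac/b)\,t-\sigma(ab/c)\,s
=\sigma(bc/a)\,\alpha(xy)-\sigma(a)B_{b,c},
$$
where
$$
\sigma(a)B_{b,c}=\sigma(ab/c)\,s+\sigma(ac/b)\,t+\kappa\,\sigma(bc/a)-2\sigma(abc).
$$
Since $B_{b,c}$ is unchanged by $y\mapsto1/y$, it follows that
\begin{equation}\label{eq:key}
M_{b,c}=-\sigma(a)\,B_{b,c}(s,t)\,M_{\rm U}.
\end{equation}
Thus $A_{b,c}=\rho^{-n^2}\cD(B_{b,c})$ and $A_c=\rho^{n-2n^2}\cP(B_{c,c})$.
Finally, $\sigma(a^3)=(\kappa+1)\sigma(a)$ shows that $B_{a,a}$, $B_{\ii,\ii}$,
$B_{1/a,1/a}$ and $-B_{a,1/a}$ are the last four polynomials in the table.
\end{proof}

It remains to show that $\cD(B)$ and $\cP(B)$ take the values listed in
Theorems~\ref{thm:det} and \ref{thm:pf}. Recall that the highest weight of a
bracket of $e_l$'s is found by subtracting $0,1,2,\dots$ from the degrees.

\subsection{The case $a=\zeta_6$}

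Here $\kappa=-1$, so $Q=\partial T$ with $T=T_3$ in both types A and C. By
Corollary~\ref{cor:dd}, we need only write $B=\partial g$ and identify
$\chi(g)$. The degrees in $\chi(g)$ are $0,1,3,4,\dots,3n-2$ if $g$ is linear,
and $0,2,3,5,\dots,3n-1$ if $g$ is quadratic. They correspond to $\lambda$ and
$\mu$. So Lemma~\ref{lem:char} gives
$$
\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{\text{type A}}&\multicolumn{3}{c}{\text{type C}}\\\hline
B&1&s+t&1&s+t-1&s+t+1\\
g&e_1^{\rm gl}&e_2^{\rm gl}&e_1^{\rm sp}&e_2^+&e_2^-\\
\chi(g)&\GL_{2n}(\lambda)&\GL_{2n}(\mu)&\Sp_{4n}(\lambda)&\Oh_{4n}(\mu)&
\Ot_{4n+1}(\mu)
\end{array}
$$
For $\A{VHP}$ we have $B=t+1$, and $\cD(t+1)=\cD(1)\prod_j(t_j+1)$.

For $\A{VH}^-$ and $\A{VO}^-$ we have $B=s+t+2=\partial g$ with $g=(t+1)^2$.
Note that $R:=T-2$ equals $(t-2)g$. By Lemma~\ref{lem:char} and column
operations, in $2n+1$ variables,
$$
\Sp_{4n+2}(\mu)=[1,t,T,tT,\dots,T^n]=[1,\,t-2,\,R,\,(t-2)R,\,\dots,\,R^n].
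$$
Put $x=1$, that is $t=2$, in the first variable. The first row becomes
$(1,0,\dots,0)$, and the other columns are $t-2$ times
$1,g,R,gR,\dots,gR^{n-1}$. The factors $t-2$ cancel against the Vandermonde
product. Hence $\Sp_{4n+2}(\mu;z,1)=\chi(g)$, as required.

The last function is $\A{O}$, of type A$'$, whose coordinates are $z_i=x_i^2$.
In this paragraph put $t_i=z_i+z_i^{-1}$, $v_i=z_i^3$ and $X_i=v_i+v_i^{-1}$.
Then
$$
w_{ij}:=\frac{(t_j-t_i)(v_j-v_i)}{X_j-X_i}
=z_i^2z_j^2\,\frac{z_j-z_i}{Q(z_i,z_j)},
$$
and \eqref{eq:pf} gives
$$
m^{8-8n}\,\cP(1)=\frac{\Pf(w_{ij})}{\prod_{i<j}w_{ij}}
=\frac{V(X;t)}{\Delta(t)}\cdot\frac{V(X;v)}{\Delta(v)}.
$$
The first factor on the right is $\Sp_{4n}(\lambda)$, as above. The columns of
$V(X;v)$ reduce to $1,v,v^{-1},v^2,\dots,v^{1-n},v^n$. Sorting them is an even
permutation, since $v^{-k}$ passes $2k$ columns. So the second factor is
$\prod_iv_i^{1-n}=m^{6-6n}$, and $\cP(1)=m^{2n-2}\Sp_{4n}(\lambda)$.

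This proves the columns $a=\zeta_6$, and with them
Theorems~\ref{thm:count1} and \ref{thm:count2}.

\subsection{The case $a=\zeta_4$}

Here $\kappa=-2$. In every type $Q=\ell^2$, and every $B$ is $1$ or $\ell$. So
all fifteen formulae are instances of Lemma~\ref{lem:square}.

\subsection{The case $a=\zeta_8$}

Here $\kappa=0$, so $Q=T(s)+T(t)$ with $T=T_2$ in types A and C. Applying
\eqref{eq:CS} to the values of $T$ gives $\cD(1)=\Pi'$, and $\cP(s+t)=\Pi$ in
type A. For $\cP(1)$ in type A, use \eqref{eq:pf} with $X=t^4$, $u=t$, $v=t^2$.
Since $V(t^4;t^2)=\Delta(t^2)$, we get
$\cP(1)=[1,t,t^4,t^5,\dots]=\GL_{2n}(2\lambda)$.

Now let $y_i=x_i$. For $\A{HT}$, $\A{VH}^+$, $\A{VH}^-$ and $\A{UU}$ we have
$B=g(s)+g(t)$ with $g=e_1^{\rm gl}$, $e_1^+$, $e_1^-$ and $e_1^-$
respectively. By \eqref{eq:diag} and Lemma~\ref{lem:char},
$$
\cD(B)=2^n[1,gT,T^2,\dots]\,[g,T,gT^2,\dots]
=2^n[e_0,e_3,e_4,e_7,\dots]\,[e_1,e_2,e_5,e_6,\dots].
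$$
The weights, read upwards, are $(0,2,2,4,\dots)$ and $(1,1,3,3,\dots)$. These
are $\xi,\eta$ if $n$ is even, and $\eta,\xi$ if $n$ is odd.

For $\A{VHP}$ we have $B=e_1^-(t)-e_1^+(s)$. Put
$\epsilon_l=(-1)^{\lfloor l/2\rfloor}$. Let $c_l$ be the column with upper half
$(\epsilon_le_l^+(t_i))_i$ and lower half $(e_l^-(t_i))_i$. Let $\Theta$ be the
diagonal matrix with upper half $(-T(t_i))_i$ and lower half $(T(t_i))_i$. Then
$\Theta c_l=c_{l+2}+c_{l-2}$ and $c_{-1-l}=-c_l$, so \eqref{eq:det} gives
$$
\Delta(t)^2\,\cD(B)=\det(c_0,c_1,\Theta c_0,\Theta c_1,\dots,\Theta^{n-1}c_1)
=\det(c_0,c_1,\dots,c_{2n-1}).
$$
Multiply the upper rows by $x_i+x_i^{-1}$, the lower rows by $x_i-x_i^{-1}$,
and $c_l$ by $\epsilon_l$. The entries become $x_i^k\pm x_i^{-k}$, where
$k=1,3,-5,-7,9,11,\dots$. Adding and subtracting rows gives
$\pm2^n\det(u^k)$, where $u$ runs over the $x_i^{\pm1}$. The exponents $k$ are
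a translate of $\{0,2,8,10,\dots,8n-6\}$, and the translation has no effect
because the $u$ have product $1$. Since
$\Delta(x^2,x^{-2})=\pm\Delta(t)^2\prod_i\sigma(x_i^2)$, we obtain
$$
\cD(B)=\pm2^n\GL_{2n}(2\lambda;x^2,x^{-2}).
$$
To find the sign, take distinct real $x_i>1$. The Schur function is positive.
The real matrix $(B/Q)$ has symmetric part $(2/(T(t_i)+T(t_j)))$, which is
positive definite by \eqref{eq:CS}. So its determinant is positive, and the
sign is $+$.

\subsection{The case $a=\zeta_{12}$}

Here $\kappa=\rho=1$, so $1/Q=(s+t)/(T(s)+T(t))$ with $T=T_3$. Let $y_i=x_i$,
and let $e$ be $e^{\rm gl}$ in type A and $e^{\rm sp}$ in type C. By
\eqref{eq:diag} and Lemma~\ref{lem:char},
$$
\cD(1)=\frac{2^n[1,tT,T^2,\dots]\,[t,T,tT^2,\dots]}{\prod_{i,j}(t_i+t_j)}
=\frac1{\prod_it_i}\cdot
\frac{[e_0,e_4,e_6,e_{10},\dots]}{\prod_{i<j}(t_i+t_j)}\cdot
\frac{[e_1,e_3,e_7,e_9,\dots]}{\prod_{i<j}(t_i+t_j)}.
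$$
We have $\Delta(t)\prod_{i<j}(t_i+t_j)=\Delta(\tau(x_1^2),\dots,\tau(x_n^2))$.
Also, as functions of $x$, $e_l^{\rm gl}(x)=e_{l/2}^{\rm gl}(x^2)$ and
$e_l^{\rm sp}(x)=e_{l/2}^-(x^2)$. So the last two fractions are Weyl quotients
for $\GL_n$ or $\Ot_{2n+1}$ at $x^4$. Their weights, read upwards, are
$(0,1,1,2,\dots)$ and $(\frac12,\frac12,\frac32,\frac32,\dots)$.

These are $\delta(\frac n2,\frac n2-1)$ and $\delta(\frac{n-1}2,\frac{n-1}2)$
in some order, which gives the formula for $\A{V}$. In type A the factor
$1/\prod_it_i$ lowers the second weight to $(0,0,1,1,\dots)$. The weights are
then $\delta(p,p-1)$ and $\delta(q,q)$ in some order, which gives the formula
for $A$. Theorems~\ref{thm:det} and \ref{thm:pf} are proved. \qed

\section{Discussion}

Okada asked why characters of classical groups occur in these enumerations.
The proof gives an answer at the level of partition functions. In types A and
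C, the quadratic $Q$ is a divided difference exactly when $\kappa=-1$, the
point of ordinary enumeration. It is then the divided difference of the
polynomial that expresses the map $x\mapsto x^3$. Multiplication by this
polynomial shifts Weyl's exponents by $3$, which produces the double staircases
$\lambda$ and $\mu$. The boundary conditions enter only through $g$.

For $b=c$ the boundary parameter can even be left free. By \eqref{eq:key} the
numerator is then $s+t+\gamma$ for a constant $\gamma=\omega+\omega^{-1}$. We
have $T_3(t)-T_3(\gamma)=(t-\gamma)g$ with $g=t^2+\gamma t+\gamma^2-3$. So the
argument used for $\gamma=2$ in \S4.2 gives, at $a=\zeta_6$,
$$
A_{c,c}=3^{-n^2}\,\Sp_{4n+2}(\mu;z,\omega),\qquad
A_c=3^{n-2n^2}\,\Sp_{4n}(\lambda;z)\,\Sp_{4n+2}(\mu;z,\omega).
$$
The three groups attached to $\A{VH}^+$, $\A{UU}$ and $\A{VH}^-$ thus come from
the values $\gamma=-1,1,2$ in a single formula. Our argument is algebraic, and
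it does not supply the bijections asked for in \cite[\S5]{O2}.

\end{document}
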